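\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks,colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of Siegel's theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof that a finitely generated submodule of a Drinfeld module of generic characteristic has only finitely many points that are $S$-integral with respect to a given point. The proof uses neither heights nor Diophantine approximation.
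\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Siegel's theorem \cite{Siegel} shows that an affine elliptic curve over a number field has only finitely many integral points. Ghioca and Tucker \cite[Conjecture~5.5]{GT08} proposed a counterpart in characteristic $p$, in which a Drinfeld module takes the place of the elliptic curve and a finitely generated submodule takes the place of the Mordell--Weil group. In \cite{GT07} they treated ground fields with a single infinite place, and Coccia and Ghioca \cite[Theorem~1.1]{CG} later removed this restriction. The purpose of this note is to give an elementary proof of the general statement.

\begin{theorem}\label{thm:main}
Let $K$ be any finite extension of $\Fq(t)$, where $q$ is a power of a prime $p$, and let $\Phi$ be a Drinfeld module of generic characteristic over $K$. For every finitely generated $\Phi$-submodule $\Gamma\subset\Ga(K)$, every $\alpha\in K$ and every finite set $S$ of places of $K$, only finitely many $\gamma\in\Gamma$ are $S$-integral with respect to $\alpha$.
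\end{theorem}

The earlier proof plays two estimates against the product formula. The first says that $\gamma-\alpha$ is very large at some place. This is \cite[Proposition~3.5]{CG}, which is proved with local canonical heights. The second says that $\gamma-\alpha$ is not very small at any place, and it comes from linear forms in Drinfeld logarithms. At the infinite places it rests on Bosser's theorem \cite{Bosser}, while at the finite places the corresponding bound is assumed without proof in \cite[Statement~3.2]{GT07}. We need neither estimate, so our argument is in particular unconditional.

Our strategy is the following. After enlarging $K$ and $S$, each integral point $\gamma$ gives an $S$-unit $\gamma-\alpha=\Phi_{t^2}(x)$ with $x$ an $S$-integer. Then $x-\lambda$ is an $S$-unit for every root $\lambda$ of $\Phi_{t^2}$. Choose a power $Q$ of $p$ such that $t$ is not a $Q$-th power in $K$. The $S$-units fall into finitely many classes modulo $Q$-th powers, and we show that the classes of the units $x-\lambda$ determine $x$. Indeed, if two different points had the same classes, Lagrange interpolation would make $t$ a $Q$-th power. Generic characteristic is what makes $\Phi_{t^2}$ separable and allows us to choose $Q$; the theorem can fail without it (see \cite[Section~1]{CG}). The argument also bounds the number of integral points independently of the heights of the data (Remark~\ref{rem:bound}).

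Several ingredients are borrowed. Pulling back integral points along an isogeny, and factoring a polynomial to produce units, both go back to Siegel; Silverman \cite{Silverman} used such pullbacks for orbits of rational maps. Sorting the solutions of a unit equation into cosets modulo $p$-th powers is a known device, used for instance by Voloch \cite{Voloch}. The work closest in method to ours is that of Carney, Hindes and Tucker \cite{CHT} on integral points in an orbit of a non-isotrivial rational map in characteristic $p$. Using equidistribution on the Berkovich line, they show that sufficiently high iterated preimages of a non-exceptional point form a non-isotrivial set \cite[Theorem~3.1]{CHT}. They then apply a theorem of Wang and Voloch, by which the complement of such a set in $\mathbb{P}^1$ has finitely many integral points (see \cite{Wang} and \cite[Theorem~4.1]{CHT}). Our Lemma~\ref{lem:torsion} and Proposition~\ref{prop:units} play the roles of these two results, but we use neither of them. Our contribution is to notice that this approach applies to a whole finitely generated $\Phi$-submodule, and that for a Drinfeld module each of the two steps can be done directly in a few lines.

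Section~\ref{notation} fixes the notation and recalls the standard facts we need. Section~\ref{proof} contains the proof of Theorem~\ref{thm:main}.

\section{Notation}\label{notation}

Throughout, $A:=\Fq[t]$, the field $K$ is a finite (not necessarily separable) extension of $\Fq(t)$, and $\Kbar$ is an algebraic closure of $K$.

\subsection{Drinfeld modules}
A Drinfeld module $\Phi$ of generic characteristic over $K$ is given by a polynomial
\[
\Phi_t(X)=tX+a_1X^q+\dots+a_dX^{q^d}\in K[X],\qquad d\ge 1,\quad a_d\ne 0.
\]
Composition and $\Fq$-linearity define $\Phi_a$ for all $a\in A$, and letting $a$ act as $\Phi_a$ makes $\Ga(K)$ an $A$-module. Its submodules are the \emph{$\Phi$-submodules}. As observed in \cite[Section~2.1]{CG}, it is no restriction to take $A=\Fq[t]$, because a general coefficient ring is a finite module over such a subring.

The additive polynomial $\Phi_{t^2}=\Phi_t\circ\Phi_t$ has degree $q^{2d}$ and derivative $t^2\ne0$. Hence its kernel $\Phi[t^2]\subset\Kbar$ has exactly $q^{2d}$ elements, and
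\begin{equation}\label{eq:factor}
\Phi_{t^2}(X)=a_d^{1+q^d}\prod_{\lambda\in\Phi[t^2]}(X-\lambda).
\end{equation}
Since $\Phi_t$ commutes with $\Phi_{t^2}$, it maps $\Phi[t^2]$ into itself.

\subsection{Units and $Q$-th powers}\label{sub:units}
Let $Q$ be a power of $p$. The set $K^Q:=\{x^Q:x\in K\}$ is a subfield of $K$. We have $t\notin K^Q$ as soon as $Q>[K:\Fq(t)]$, because $X^Q-t$ is irreducible over $\Fq(t)$.

For a finite set $S$ of places of $K$, let
\[
\cO_{K,S}:=\{x\in K: |x|_v\le 1\text{ for all }v\notin S\},
\]
and let $U:=\cO_{K,S}^*$ be its group of units. The valuations at the places of $S$ give a homomorphism $U\to\mathbb{Z}^S$. Its kernel consists of the functions without zeros or poles, that is, of the nonzero constants of $K$ (see \cite[Chapter~5]{Rosen}). The constant field is finite, hence perfect, so this kernel lies in the group $U^Q$ of $Q$-th powers of units. The image is free of rank at most $|S|$, and therefore
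\begin{equation}\label{eq:index}
[U:U^Q]\le Q^{|S|}.
\end{equation}

\subsection{Integrality}
We use the same notion as \cite{CG}.

\begin{definition}
Let $\alpha,\gamma\in K$. The point $\gamma$ is \emph{$S$-integral with respect to $\alpha$} if, at each place $v\notin S$, we have $|\gamma-\alpha|_v\ge1$ when $|\alpha|_v\le1$, and $|\gamma|_v\le 1$ when $|\alpha|_v>1$.
\end{definition}

This property persists when $S$ is enlarged. For $\alpha,\gamma\in\cO_{K,S}$, it says exactly that $\gamma-\alpha\in\cO_{K,S}^*$.

\section{Proof of the main result}\label{proof}

We first show that $t$ can be recovered from any rescaling of $\Phi[t^2]$.

\begin{lemma}\label{lem:torsion}
Let $F$ be a subfield of $\Kbar$. If $c^{-1}\Phi[t^2]\subset F$ for some nonzero $c\in\Kbar$, then $t\in F$.
\end{lemma}

\begin{proof}
The polynomial $g(X):=c^{-1}\Phi_t(cX)$ maps the subset $c^{-1}\Phi[t^2]$ of $F$ into itself. This subset has $q^{2d}>q^d=\deg g$ elements, so $g\in F[X]$ by Lagrange interpolation. The coefficient of $X$ in $g$ is $t$.
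\end{proof}

The finiteness in Theorem~\ref{thm:main} comes from the next statement.

\begin{proposition}\label{prop:units}
Let $S$ be a finite set of places of $K$ such that $\cO_{K,S}$ contains $a_d$ and $\Phi[t^2]$. Then only finitely many $x\in\cO_{K,S}$ satisfy $\Phi_{t^2}(x)\in\cO_{K,S}^*$.
\end{proposition}

\begin{proof}
Put $U:=\cO_{K,S}^*$, and fix a power $Q$ of $p$ with $t\notin K^Q$ (see Section~\ref{sub:units}). Let $x\in\cO_{K,S}$ satisfy $\Phi_{t^2}(x)\in U$. For $X=x$, all the factors in \eqref{eq:factor} lie in $\cO_{K,S}$ and their product is a unit, so each $x-\lambda$ lies in $U$. We may thus attach to $x$ the tuple
\[
\bigl((x-\lambda)U^Q\bigr)_{\lambda\in\Phi[t^2]}
\]
of classes in $U/U^Q$. By \eqref{eq:index} there are at most $Q^{q^{2d}|S|}$ such tuples, so it suffices to show that the tuple determines $x$.

Suppose that $x$ and $y$ have the same tuple and that $c:=y-x\ne 0$. As $K^Q$ is a field, for every $\lambda\in\Phi[t^2]$ we get
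\[
\frac{x-\lambda}{c}=\left(\frac{y-\lambda}{x-\lambda}-1\right)^{-1}\in K^Q.
\]
Taking $\lambda=0$ gives $x/c\in K^Q$, and subtracting gives $\lambda/c\in K^Q$ for every $\lambda\in\Phi[t^2]$. Lemma~\ref{lem:torsion} now yields $t\in K^Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $S$ so that $\cO_{K,S}$ contains $\alpha$, the coefficients of $\Phi_t$ and a finite set of generators of $\Gamma$. Then $\Gamma\subset\cO_{K,S}$, and we have to show that $\gamma-\alpha\in\cO_{K,S}^*$ for only finitely many $\gamma\in\Gamma$.

The quotient $\Gamma/\Phi_{t^2}(\Gamma)$ is a finitely generated module over the finite ring $A/t^2A$, so it is finite. Let $\rho_1,\dots,\rho_m\in\Gamma$ represent its elements, and choose $\beta_j\in\Kbar$ with $\Phi_{t^2}(\beta_j)=\rho_j-\alpha$. Let $L:=K(\Phi[t^2],\beta_1,\dots,\beta_m)$. Let $T$ be a finite set of places of $L$, including all those above $S$, such that $\cO_{L,T}$ contains $\Phi[t^2]$ and all the $\beta_j$. Note that $\cO_{K,S}\subset\cO_{L,T}$.

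Each $\gamma\in\Gamma$ can be written as $\Phi_{t^2}(\delta)+\rho_j$ for some $\delta\in\Gamma$ and some $j$. Then
\[
\gamma-\alpha=\Phi_{t^2}(x),\qquad\text{where } x:=\delta+\beta_j\in\cO_{L,T}.
\]
If $\gamma-\alpha\in\cO_{K,S}^*$, then $\Phi_{t^2}(x)\in\cO_{L,T}^*$. Proposition~\ref{prop:units}, applied to $L$ and $T$, leaves finitely many possibilities for $x$, and hence for $\gamma=\alpha+\Phi_{t^2}(x)$.
\end{proof}

\begin{remark}\label{rem:bound}
The proof gives a uniform bound. Suppose that $\cO_{K,S}$ contains $\alpha$, the coefficients of $\Phi_t$, the element $a_d^{-1}$, and a set of $r$ generators of $\Gamma$. Put $N:=q^{2d}$, and let $Q$ be a power of $p$ with $t\notin K^Q$ (if $K/\Fq(t)$ is separable, then $Q=p$ will do). Then at most
\[
q^{2r}\,Q^{N\cdot N!\cdot|S|}
\]
points of $\Gamma$ are $S$-integral with respect to $\alpha$.

To see this, treat the $m\le q^{2r}$ cosets one at a time, using $L:=K(\Phi[t^2],\beta_j)$ for the coset of $\rho_j$. This is the splitting field of the separable polynomial $\Phi_{t^2}(X)-\rho_j+\alpha$, so $L/K$ is separable of degree at most $N!$. In particular $t\notin L^Q$. Both $\beta_j$ and the points of $\Phi[t^2]$ are integral over $\cO_{K,S}$, so we may take for $T$ the places above $S$, and then $|T|\le N!\,|S|$. By the proof of Proposition~\ref{prop:units}, the coset contains at most $Q^{N|T|}$ integral points.
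\end{remark}

\begin{thebibliography}{CHT21}

\bibitem[Bos99]{Bosser}
V.~Bosser, \emph{Minorations de formes lin\'eaires de logarithmes pour les modules de Drinfeld}, J. Number Theory \textbf{75} (1999), 279--323.

\bibitem[CHT21]{CHT}
A.~Carney, W.~Hindes and T.~J.~Tucker, \emph{Integral points in orbits in characteristic $p$}, arXiv:2108.03123 (2021).

\bibitem[CG23]{CG}
S.~Coccia and D.~Ghioca, \emph{A variant of Siegel's theorem for Drinfeld modules}, arXiv:2303.00118 (2023).

\bibitem[GT07]{GT07}
D.~Ghioca and T.~J.~Tucker, \emph{Siegel's theorem for Drinfeld modules}, Math. Ann. \textbf{339} (2007), 37--60. Statements are cited from the version arXiv:0704.1331.

\bibitem[GT08]{GT08}
D.~Ghioca and T.~J.~Tucker, \emph{Equidistribution and integral points for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{360} (2008); arXiv:math/0609120.

\bibitem[Ros02]{Rosen}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol.~210, Springer, New York, 2002.

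\bibitem[Sie29]{Siegel}
C.~L.~Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no.~1.

\bibitem[Sil93]{Silverman}
J.~H.~Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem[Vol98]{Voloch}
J.~F.~Voloch, \emph{The equation $ax+by=1$ in characteristic $p$}, J. Number Theory \textbf{73} (1998), 195--200.

\bibitem[Wan99]{Wang}
J.~T.-Y.~Wang, \emph{Integral points of projective spaces omitting hyperplanes over function fields of positive characteristic}, J. Number Theory \textbf{77} (1999), 336--346.

\end{thebibliography}

\end{document}
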